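\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Constant scalar curvature on products with a sphere]{A short
proof of multiplicity of constant scalar curvature metrics on
products with a round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53}
\keywords{scalar curvature, Yamabe equation, shooting}

\begin{abstract}
We give an elementary proof of Petean's theorem on the number of
non-isometric metrics of constant scalar curvature conformal to a
product with a round sphere. The solutions are found by following
two continuous functions of the initial value at a pole, an energy
and an angle. No minimization, symmetrization or bifurcation theory
is needed. The metrics are then distinguished by the extreme values
of the norm of the Weyl tensor.
\end{abstract}
\maketitle

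\section{Introduction}

By the solution of the Yamabe problem, every conformal class on a
closed manifold of dimension at least three contains a unit volume
metric of constant scalar curvature. When the curvature is positive
there may be many of them, and Riemannian products give the most
accessible examples. Products with a round sphere were studied by
Jimmy Petean in \cite{Petean}. The purpose of this article is to
give a simpler proof of his main theorem.

As in \cite{Petean}, let $g_0$ be the metric of curvature one on
$S^m$ or on the projective space ${\bf P}^m$, with $m\geq 2$, and
let $(M^k,g)$ be a closed manifold of constant scalar curvature
${\bf s}$. We write
$$N=m+k,\qquad p=\frac{2N}{N-2},\qquad a=\frac{4(N-1)}{N-2},$$
$$\lambda=\frac{{\bf s}+m(m-1)}{a},\qquad
A=(p-2)\lambda=\frac{{\bf s}+m(m-1)}{N-1}.$$
By a {\it radial solution} we mean a positive function $u\in
C^2[0,\pi]$ with $u'(0)=u'(\pi)=0$ which satisfies
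\begin{equation}\label{ode}
u''+(m-1)\cot (t)\,u'+f(u)=0,\qquad f(u)=\lambda(u^{p-1}-u).
\end{equation}
Taking $t$ to be the distance to a pole of $S^m$, such a function is
a $C^2$, and hence smooth, solution of the Yamabe equation of
$g_0+g$. Thus $h_u=u^{p-2}(g_0+g)$ has constant scalar curvature
$a\lambda$. If $u$ is {\it symmetric}, that is $u(\pi-t)=u(t)$, then
$h_u$ descends to ${\bf P}^m\times M$. We will prove:

\begin{thm}\label{main}
Let $n\geq 1$ be an integer and suppose that $A>2n(2n+m-1)$. Then
the class $[g_0+g]$ contains at least $3n+1$ pairwise non-isometric
unit volume metrics of constant scalar curvature on $S^m\times M$,
and at least $2n+1$ on ${\bf P}^m\times M$. In particular, on both
manifolds the number of such metrics grows at least linearly in
$\sqrt{\bf s}$.
\end{thm}

This contains \cite[Theorem 1.1]{Petean}, which gives $2n+2\leq
3n+1$ metrics on $S^m\times M$, all but one of which descend to
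${\bf P}^m\times M$. Note that the hypothesis implies $A>m$, so that
${\bf s}>0$ and therefore $k\geq 2$. We assume ${\bf s}>0$ from now
on.

To pass from solutions to isometry classes we will use the following
fact, proved in Section 4.

\begin{thm}\label{distinct}
Let $u,v$ be radial solutions. If $h_u$ is isometric to a constant
multiple of $h_v$, then $v(t)\equiv u(t)$ or $v(t)\equiv u(\pi-t)$.
For symmetric solutions the same holds on ${\bf P}^m\times M$.
\end{thm}

Radial solutions have been constructed in two ways. Petean varies
$u(0)$ and studies how the number of local extrema of $u$ can jump.
To start the count he needs a monotone solution, which he obtains
from a minimizer of a restricted Yamabe functional, spherical
symmetrization and a second variation. Earlier, Qinian Jin, YanYan
Li and Haoyuan Xu \cite[Theorem 1.3]{JLX} had found, for each $j\geq
1$ with $A>j(j+m-1)$, a radial solution such that $u-1$ has $j$
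zeros. They use the global bifurcation theorem of Rabinowitz, a
priori estimates and the uniqueness theorem of Bidaut-V\'eron and
V\'eron. That method was developed further in \cite{HP, BJP}. The
solutions of \cite{Petean} and \cite{JLX}, taken together, already
number at least $3n+1$, so we do not claim that count of solutions
as new.

Here one integral identity and one Sturm comparison give three
values of a continuous angle function. The symmetric solutions then
come from the intermediate value theorem, and the others from a
winding number on a rectangle. The construction uses only the basic
theory of ordinary differential equations and the zeros of the
Gegenbauer polynomials.

The ingredients have precedents. Shooting from a pole and reflecting
at the equator is the plan of \cite{Petean}. Alberto Boscaggin,
Francesca Colasuonno and Benedetta Noris \cite{BCN} use a Pr\"ufer
angle around the constant solution, with the nonlinearity extended
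by zero, for Neumann problems in balls. Estimating the energy by a
Pohozaev identity is the method of Alfonso Castro and Alexandra
Kurepa \cite{CK}; see \cite{CF} for spheres. Juan Carlos Fern\'andez
and Petean \cite{FP} match solutions shot from both ends to obtain
nodal solutions, and our matching argument is a form of the
Poincar\'e--Miranda theorem.

\medskip

{\bf Remark}: The proofs in \cite{Petean, JLX} distinguish
solutions, rather than isometry classes. The idea of comparing the
metrics through the norm of the Weyl tensor appears in the work of
Nobuhiko Otoba and Petean on sphere bundles \cite[Remark 4.8]{OP},
where the possibility of isometric pairs is left open. For products
we exclude it by observing that a radial solution is determined, up
to reflection, by its range.

\section{The energy; solutions with large initial value}

Extend $f$ by setting $f(u)=0$ for $u\leq 0$, and let
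$F(u)=\int_0^u f$. Then $f$ is locally Lipschitz. The function $F$
vanishes on $(-\infty,0]$, decreases strictly on $[0,1]$, and
increases strictly to $\infty$ on $[1,\infty)$. The energy of a
solution of \eqref{ode} satisfies
\begin{equation}\label{energy}
E=\tfrac12 (u')^2+F(u),\qquad E'=-(m-1)\cot (t)\,(u')^2 .
\end{equation}

For $\alpha\geq 0$ let $u_\alpha$ be the solution with
$u(0)=\alpha$, $u'(0)=0$. This initial value problem is equivalent
to
$$u(0)=\alpha,\qquad u'(t)=-\int_0^t\Big(\frac{\sin r}{\sin
t}\Big)^{m-1}f(u(r))\,dr ,$$
and the kernel is at most $1$ for $t\leq\pi/2$, so Picard iteration
applies as usual. The solution is unique and of class $C^2$, and it
exists on all of $[0,\pi/2]$ because \eqref{energy} gives
\begin{equation}\label{speed}
\tfrac12 (u_\alpha')^2\leq F(\alpha)-F(1).
\end{equation}
The map $\alpha\mapsto u_\alpha\in C^1[0,\pi/2]$ is continuous. It
is differentiable at $\alpha=1$, since $u_1\equiv 1$ and $f$ is
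smooth near $1$. By uniqueness we also have:
\begin{equation}\label{rest}
\text{if $u'=0$ and $f(u)=0$ at some point, then $u$ is constant.}
\end{equation}

Let $e(\alpha)$ be the energy of $u_\alpha$ at $t=\pi/2$. This is a
continuous function, with $e(0)=0$ and $F(1)\leq e(\alpha)\leq
F(\alpha)$. In particular $e<0$ on $(0,1]$. By \eqref{rest},
$e(\alpha)=F(1)$ only for $\alpha=1$.

\begin{lem}\label{positive}
If $e(\alpha)<0$ then $u_\alpha>0$ on $[0,\pi/2]$.
\end{lem}

\begin{proof}
We have $\alpha>0$ and $F(u_\alpha(\pi/2))<0$, so $u_\alpha$ is
positive at both ends of the interval. A nonpositive interior
minimum would contradict \eqref{rest}.
\end{proof}

\begin{lem}\label{large}
There is $\alpha>1$ with $e(\alpha)\geq 0$.
\end{lem}

\begin{proof}
Suppose not. Then $u=u_\alpha$ is positive for every $\alpha>1$.
From the equation,
\begin{align*}
(E\sin^m t)'&=\Big(mF(u)-\frac{m-2}{2}(u')^2\Big)\sin^{m-1}t\cos t,\\
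\Big(uu'\sin^{m-1}t\cos t+\frac{u^2}{2}\sin^m t\Big)'&=
\Big((u')^2-uf(u)+\frac m2 u^2\Big)\sin^{m-1}t\cos t .
\end{align*}
Add $(m-2)/2$ times the second line to the first and integrate.
Since $m/p-(m-2)/2=k/N$, we obtain
\begin{equation}\label{poh}
e(\alpha)+\frac{m-2}{4}\,u(\pi/2)^2=\int_0^{\pi/2}H(u)\sin^{m-1}t\cos t\,dt,
\end{equation}
where
$$H(u)=\frac{k\lambda}{N}\,u^p+\Big(\frac{m(m-2)}{4}-\lambda\Big)u^2 .$$
The left side of \eqref{poh} is bounded above independently of
$\alpha$, because $F(u(\pi/2))\leq e(\alpha)<0$.

On the other hand \eqref{speed} gives
$|u'|\leq\sqrt\lambda\,\alpha^{p/2}$. As $p/2-1=p/N$, for large
$\alpha$ we get $u\geq\alpha/2$ on $[0,\tau]$, where
$\tau=\alpha^{-p/N}/(2\sqrt\lambda)$. The function $H$ is bounded
below on $[0,\infty)$ and grows like a positive multiple of $u^p$.
So for large $\alpha$ the right side of \eqref{poh} is at least
$$c_1\alpha^p\tau^m-c_2=c_3\,\alpha^{pk/N}-c_2,$$
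with positive constants $c_i$ independent of $\alpha$. This tends to
$\infty$, a contradiction.
\end{proof}

From now on $b$ is the first zero of $e$ in $(1,\infty)$. We have
shown that
\begin{equation}\label{well}
e(0)=e(b)=0,\qquad e(1)<e(\alpha)<0\quad\text{for }
\alpha\in(0,1)\cup(1,b).
\end{equation}

\section{The angle around $u=1$; Sturm comparison}

Put $w_\alpha=(u_\alpha-1)/(\alpha-1)$ for $\alpha\neq 1$, and
$w_1=\partial u_\alpha/\partial\alpha\,|_{\alpha=1}$. Then
$\alpha\mapsto w_\alpha\in C^1[0,\pi/2]$ is continuous,
$w_\alpha(0)=1$, $w_\alpha'(0)=0$, and $w_1$ solves
\begin{equation}\label{linear}
w''+(m-1)\cot (t)\,w'+Aw=0 .
\end{equation}
By uniqueness, $w_\alpha$ and $w_\alpha'$ never vanish together. So
we can write
\begin{equation}\label{polar}
w_\alpha=\rho_\alpha\cos\theta_\alpha,\qquad
w_\alpha'=-\sqrt A\,\rho_\alpha\sin\theta_\alpha,\qquad
\rho_\alpha>0,\quad\theta_\alpha(0)=0,
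\end{equation}
with $\theta_\alpha(t)$ continuous in $(\alpha,t)$. Let
$\Theta(\alpha)=\theta_\alpha(\pi/2)$.

\begin{lem}\label{ends}
$\Theta(0)=0$ and $\Theta(b)<\pi$.
\end{lem}

\begin{proof}
The first claim holds because $w_0\equiv 1$. If $\Theta(b)\geq\pi$,
then $\theta_b=\pi$ at some point of $(0,\pi/2]$. At that point
$u_b'=0$, $u_b<1$ and $F(u_b)=E\geq e(b)=0$. Hence $u_b\leq 0$
there, which contradicts \eqref{rest}.
\end{proof}

\begin{lem}\label{middle}
If $n\geq 1$ and $A>\mu=2n(2n+m-1)$, then $\Theta(1)>n\pi$.
\end{lem}

\begin{proof}
The equation $(1-x^2)Q''-mxQ'+\mu Q=0$ is solved by a Gegenbauer
polynomial $Q$ of degree $2n$, which is even and has $2n$ simple
zeros in $(-1,1)$ \cite[\S 4.7 and Theorem 3.3.1]{Szego}. So
$v(t)=Q(\cos t)/Q(1)$ solves \eqref{linear} with $\mu$ in place of
$A$, has exactly $n$ zeros in $(0,\pi/2)$, and satisfies
$v'(0)=v'(\pi/2)=0$. Define its angle $\phi$ as in \eqref{polar},
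again with $\mu$ in place of $A$. Differentiating, we find
\begin{align*}
\theta_1'&=\sqrt A-(m-1)\cot (t)\sin\theta_1\cos\theta_1,\\
\phi'&=\sqrt\mu-(m-1)\cot (t)\sin\phi\cos\phi .
\end{align*}
At each zero of $v$ the angle $\phi$ crosses an odd multiple of
$\pi/2$, always upwards. There are $n$ such crossings and
$v'(\pi/2)=0$, so $\phi(\pi/2)=n\pi$.

Letting $t\to 0$ gives $\theta_1'(0)=\sqrt A/m>\sqrt\mu/m=\phi'(0)$,
so $\theta_1>\phi$ for small $t>0$. At a first point of $(0,\pi/2]$
where $\theta_1=\phi$ we would have $(\theta_1-\phi)'=\sqrt
A-\sqrt\mu>0$, which is impossible. Hence
$\Theta(1)>\phi(\pi/2)=n\pi$.
\end{proof}

\section{Proof of Theorem \ref{distinct} and the range of a solution}

\begin{lem}\label{range}
Two radial solutions with the same range agree up to the reflection
$t\mapsto\pi-t$.
\end{lem}

\begin{proof}
Fix a value $c$ which maximizes $F$ on the common range. Let $u$ be
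either solution and choose $t_0$ with $u(t_0)=c$. After reflecting
$u$ we may assume $t_0\leq\pi/2$. By \eqref{energy},
$$F(c)\leq E(t_0)\leq E(0)=F(u(0))\leq F(c).$$
So $E$ is constant on $[0,t_0]$, which forces $u'=0$ there, and
$u(0)=c$. Thus, up to reflection, both functions solve the same
initial value problem.
\end{proof}

\begin{proof} {\bf (Theorem \ref{distinct})}
The metrics $h_u$ and $h_v$ have the same nonzero scalar curvature,
so the constant multiple is $1$ and they are isometric.

Let $\omega$ be the norm of the Weyl tensor of $g_0+g$. Since $g_0$
is homogeneous, $\omega$ is a function on $M$ alone. We check that
it has no zeros. At a given point take orthonormal vectors $X_1,X_2$
tangent to the first factor and $X_3,X_4$ tangent to $M$, and let
$K_{ij}$ be the corresponding sectional curvatures. Since ${\bf
s}>0$ we can arrange that $K_{34}>0$. If the Weyl tensor vanished at
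the point, then $K_{ij}=\sigma(X_i,X_i)+\sigma(X_j,X_j)$, where
$\sigma$ is the Schouten tensor. This would give
$0<K_{12}+K_{34}=K_{13}+K_{24}=0$.

By conformal covariance, the Weyl tensor of $h_u$ has norm
$u^{2-p}\omega$ with respect to $h_u$. Since $u$ and $\omega$ are
functions on different factors, the maximum and minimum of this norm
are
$$(\min u)^{2-p}\max\omega\qquad\text{and}\qquad(\max
u)^{2-p}\min\omega .$$
Both are isometry invariants, and $\min\omega>0$. Hence $u$ and $v$
have the same range, and Lemma \ref{range} applies. The argument is
the same on ${\bf P}^m\times M$.
\end{proof}

\section{Matching at the equator: proof of Theorem \ref{main}}

Suppose that $\alpha,\beta\in(0,b)$ satisfy
\begin{equation}\label{match}
(u_\alpha,u_\alpha')=(u_\beta,-u_\beta')\qquad\text{at }t=\pi/2 .
\end{equation}
Then $u_\alpha(t)$ on $[0,\pi/2]$ and $u_\beta(\pi-t)$ on
$[\pi/2,\pi]$ join to form a solution of \eqref{ode}, which is
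positive by \eqref{well} and Lemma \ref{positive}. It is a radial
solution with $u(0)=\alpha$ and $u(\pi)=\beta$. It remains to find
enough such pairs.

\begin{proof} {\bf (Theorem \ref{main})}
Let $1\leq j\leq n$. By Lemmas \ref{ends} and \ref{middle} and the
intermediate value theorem, the equation $\Theta(\alpha)=j\pi$ has a
root in $(0,1)$ and a root in $(1,b)$. At a root
$u_\alpha'(\pi/2)=0$, so \eqref{match} holds with $\beta=\alpha$.
Together with $u\equiv 1$ this gives $2n+1$ distinct symmetric
solutions.

To find the others, consider on the rectangle $[0,1]\times[1,b]$ the
complex valued function
$$Z(\alpha,\beta)=e(\beta)-e(\alpha)+i\,\big(\Theta(\alpha)+\Theta(\beta)-(2j-1)\pi\big).$$
By \eqref{well} and the same two lemmas, $Z(1,1)$ lies on the
positive imaginary axis and $Z(0,b)$ on the negative imaginary axis.
These corners divide the boundary into two arcs. By \eqref{well},
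$\operatorname{Re}Z\geq 0$ on the arc where $\alpha=1$ or $\beta=b$,
and $\operatorname{Re}Z\leq 0$ on the arc where $\beta=1$ or
$\alpha=0$. If $Z$ had no zero, it would have a continuous argument
on the rectangle, equal to $\pi/2$ at $(1,1)$. At $(0,b)$ this
argument would be $-\pi/2$ by the first arc and $3\pi/2$ by the
second. So $Z$ has a zero $(\alpha,\beta)$. It is neither of the two
corners and $e(\alpha)=e(\beta)$, so \eqref{well} gives
$0<\alpha<1<\beta<b$.

Now $\Theta(\alpha)+\Theta(\beta)$ is an odd multiple of $\pi$, and
$\alpha-1<0<\beta-1$. By \eqref{polar}, the two sides of
\eqref{match} therefore lie on the same ray from $(1,0)$ in the
$(x,y)$-plane, the one with direction $(\cos\Theta(\beta),\sqrt
A\sin\Theta(\beta))$. Both have $x>0$, and they have the same energy
$y^2/2+F(x)$. But the energy increases strictly along any ray from
$(1,0)$ as long as $x>0$. So the two points coincide and
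\eqref{match} holds. We obtain $n$ non-symmetric solutions,
distinguished by $\Theta(u(0))+\Theta(u(\pi))=(2j-1)\pi$.

The sets $\{u(0),u(\pi)\}$ of these $3n+1$ solutions are all
different, so no two of the solutions agree up to reflection. By
Theorem \ref{distinct} the metrics $h_u$, rescaled to unit volume,
are pairwise non-isometric. The same holds for the $2n+1$ metrics
which the symmetric solutions define on ${\bf P}^m\times M$.
Finally, the largest $n$ with $A>2n(2n+m-1)$ is asymptotic to
$\frac12\sqrt{{\bf s}/(N-1)}$ as ${\bf s}\to\infty$, which gives the
linear growth.
\end{proof}

\end{document}
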